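# A short proof that the co-Turing degrees reverse the Turing degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abou Samra and Madore proved that their co-Turing construction embeds the Turing degrees, with the order reversed, into the Arthur–Nimue–Merlin degrees. We give a direct proof. It defines one enumerable set of positions and checks that Merlin can stay outside it in one case and inside it in the other. The same lemma gives short proofs of their main technical theorem and their incomparability theorem, and answers one of their open questions.

## 1. Introduction

For disjoint nonempty sets $P,Q\subseteq\mathbb N$, the *coding oracle* $c_{P,Q}$ works as follows. Nimue, who is Arthur's ally, chooses $P$ or $Q$. Merlin, their adversary, then shows Arthur an element of the chosen set. For $A\subseteq\mathbb N$ and $i\in\{0,1\}$, put
$$H_i^A=\{e:\varphi_e^A(0){\downarrow}=i\},\qquad c_A=c_{H_0^A,\,H_1^A}.$$
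The degree of $c_A$ under Kihara's reducibility $\preceq$ [3], recalled in §2, is the *co-Turing degree* of $A$. The main theorem of Abou Samra and Madore is the following.

**Theorem 1** ([1, Theorem 5.8]). *For all $A,B\subseteq\mathbb N$,*
$$c_A\preceq c_B\iff B\le_T A.$$
*Hence $\deg_T(A)\mapsto[c_A]$ is a well-defined order-reversing embedding of the Turing degrees into the Arthur–Nimue–Merlin degrees.*

### The known proof

The proof of the forward implication in [1] has three stages.

1. Using decoding oracles, it deduces from $c_A\preceq c_B$ that the join of $c_B$ and $A$ is the omniscient degree.
2. It applies the relativized form of a characterization of omniscient coding oracles [1, Theorem 4.17]. To prove that characterization, it introduces an auxiliary two-player game with simultaneous moves and transfers Nimue's strategy to that game. It then bounds the length of play by compactness of Cantor space, and searches through finite fragments of strategies for both players.
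3. It identifies the degree of the resulting product promise problem with the Turing degree of $B$.

The November 2026 version [2] rests on the same characterization and proves it in the same way. I know of no other proof.

### What is new

We read an $A$-enumeration of $B$, and one of its complement, directly from the given reduction $c_A\preceq c_B$. The proof needs no auxiliary game, no compactness argument and no search through strategies. It also needs no decoding degrees, joins or omniscient degree. The whole proof is in §3. From computability theory it uses only the s-m-n theorem and the fact that a set is $A$-computable if it and its complement are $A$-c.e.

In §4 the same lemma yields a stronger form of the characterization in stage 2. This answers [1, Question 8.8]: a coding oracle that computes one noncomputable set is already omniscient. The incomparability theorem [1, Theorem 6.4] follows at once, without the results on meets of partial degrees used for it in [1].

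### What is borrowed

Two ideas come from [1]: restricting Merlin to four replies $p,q,x,y$, and pairing a program with its negation. Our set $W$ is an instance of the usual attractor construction for reachability games. Related inductive definitions, going back to Pitts, and related intersection arguments appear in Lee and van Oosten [4, §§2 and 4].

## 2. The game

An *oracle* is a function $g:\mathbb N\to\mathcal P(\mathcal P(\mathbb N))$. In this paper every $g(n)$, and every member of $g(n)$, is nonempty.

The game reducing $f$ to $g$ starts with an input $m$ and a target $F\in f(m)$. On his turn Arthur either outputs a number, which ends the game, or queries some $n$. After a query, Nimue chooses $G\in g(n)$ and Merlin replies with some $v\in G$. Arthur sees only $m$ and Merlin's replies, while the other players see everything.

We write $f\preceq g$ if there are a partial computable strategy for Arthur and an arbitrary strategy for Nimue under which every play ends with an output in the target. This relation is a preorder [3]. The oracle $c_{P,Q}$ is the constant function with value $\{P,Q\}$.

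When the oracle being queried is $c_{P,Q}$, the number that Arthur queries is irrelevant, so we can simplify the notation.

- A *position* is a finite sequence $s$ of numbers, thought of as Merlin's replies so far. The initial position is the empty sequence $\varepsilon$, and $sv$ denotes $s$ followed by $v$.
- For a fixed input, Arthur's strategy is a partial function $\sigma$ from positions to $\mathbb N\cup\{\mathsf{ask}\}$.
- Given $\sigma$, *Nimue can force* a set $U\subseteq\mathbb N$ if she has a strategy under which every play ends with an output in $U$. A play that goes on forever, or reaches a position where $\sigma$ is undefined, is a failure for her.

The input is irrelevant when the oracle being reduced is also constant. So $c_A\preceq c_B$ says exactly this:

> There is a partial computable $\sigma$ for which, with the oracle $c_B$, Nimue can force $H_0^A$ and can also force $H_1^A$.

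## 3. Proof of Theorem 1

Consider the oracle $c_{P,Q}$, and fix $p\in P$ and $q\in Q$. Given an Arthur strategy $\sigma$, a set $U\subseteq\mathbb N$ and numbers $x,y$, let $W=W(\sigma,U,x,y)$ be the set of positions generated by two rules.

- **(R1)** If $\sigma(s)\in U$, then $s\in W$.
- **(R2)** If $\sigma(s)=\mathsf{ask}$, and either $sp,sx\in W$ or $sq,sy\in W$, then $s\in W$.

Each rule has finitely many premises. Therefore, if $\sigma$ is partial $Z$-computable and $U$ is $Z$-c.e., then $W$ is $Z$-c.e., uniformly in $x$, $y$ and indices for $\sigma$ and $U$.

**Lemma.**

**(a)** *If $x\in P$, $y\in Q$ and Nimue can force $U$, then $\varepsilon\in W$.*

**(b)** *If $x\in Q$, $y\in P$ and Nimue can force a set disjoint from $U$, then $\varepsilon\notin W$.*

*Proof.* (a) Suppose Arthur asks at a position $s\notin W$. By (R2), each of the pairs $\{p,x\}\subseteq P$ and $\{q,y\}\subseteq Q$ contains a reply $v$ with $sv\notin W$. So if $\varepsilon\notin W$, Merlin can keep the play outside $W$ whatever Nimue chooses. By (R1), such a play has no output in $U$, a contradiction.

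(b) Suppose Arthur asks at a position $s\in W$. Then $s$ entered $W$ by (R2), so both replies in one of the pairs $\{p,x\}$, $\{q,y\}$ lead into $W$. This time each pair contains an element of $P$ and an element of $Q$. So if $\varepsilon\in W$, Merlin can keep the play inside $W$ whatever Nimue chooses. If such a play has an output, its last position entered $W$ by (R1), so the output is in $U$. Thus Nimue cannot force a set disjoint from $U$, a contradiction. ∎

*Proof of Theorem 1.* Suppose $\sigma$ witnesses $c_A\preceq c_B$. Apply the lemma with $P=H_0^B$, $Q=H_1^B$ and the $A$-c.e. set $U=H_0^A$. Nimue can force both $U$ and the set $H_1^A$, which is disjoint from $U$.

Let $x_n$ be the program that returns the $n$-th bit of its oracle, and let $y_n$ be the program that returns the opposite bit. Both indices are computable from $n$. The pair $(x_n,y_n)$ lies in $P\times Q$ if $n\notin B$, and in $Q\times P$ if $n\in B$. The lemma therefore gives
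$$n\notin B\iff\varepsilon\in W(\sigma,U,x_n,y_n),$$
$$n\in B\iff\varepsilon\in W(\sigma,U,y_n,x_n).$$
So $B$ and its complement are both $A$-c.e., and $B\le_T A$.

The converse is the easy direction, and we argue as in [1]. Suppose a fixed program computes $B$ from $A$. Arthur asks once. If the target is $H_i^A$, Nimue chooses $H_i^B$, so Merlin replies with some $e\in H_i^B$. Arthur replaces every oracle call in $e$ by a call to the fixed program. He outputs the resulting index, which lies in $H_i^A$. ∎

## 4. The other two theorems, and an open question

This section is not needed for Theorem 1.

We identify a set $Z$ with its characteristic function and with the oracle $n\mapsto\{\{Z(n)\}\}$. The join $f\oplus g$ is given by $2n\mapsto f(n)$ and $2n+1\mapsto g(n)$, so it lets Arthur query either oracle. The *omniscient* oracle $\omega$ is constant with value $\{\{k\}:k\in\mathbb N\}$. Every oracle considered here reduces to $\omega$, because Nimue can choose $\{k\}$ for some $k$ in the target.

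**Theorem 2.** *Let $P,Q\subseteq\mathbb N$ be disjoint and nonempty, and let $Z\subseteq\mathbb N$. The following are equivalent.*

1. *$c_{P,Q}\oplus Z$ has the same degree as $\omega$.*
2. *$C\preceq c_{P,Q}\oplus Z$ for some set $C\not\le_T Z$.*
3. *Some partial $Z$-computable function takes the value $0$ on $P\times Q$ and the value $1$ on $Q\times P$.*

The equivalence of (1) and (3) is the main technical theorem of [1, 2], in its relativized form. To my knowledge, the equivalence with (2) is new. For $Z=\varnothing$, the implication (2)⇒(1) answers [1, Question 8.8] affirmatively.

*Proof.* (1)⇒(2). Every set reduces to $\omega$, so any $C\not\le_T Z$ will do.

(2)⇒(3). A query to $Z$ leaves Nimue and Merlin no choice, so an Arthur who has access to $Z$ can answer it himself. The reduction thus gives strategies $\sigma_n$ for the oracle $c_{P,Q}$, partial $Z$-computable uniformly in the input $n$, for which Nimue can force $\{C(n)\}$. For $i\in\{0,1\}$ put
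$$C_i=\{n:C(n)=i\},\qquad E_i(x,y)=\{n:\varepsilon\in W(\sigma_n,\{i\},x,y)\}.$$
The sets $E_i(x,y)$ are uniformly $Z$-c.e.

- If $(x,y)\in P\times Q$, part (a) of the lemma gives $E_i(x,y)\supseteq C_i$ for both $i$. Then $E_0(x,y)$ and $E_1(x,y)$ intersect. Otherwise they would equal $C_0$ and $C_1$, and $C$ would be $Z$-computable.
- If $(x,y)\in Q\times P$, part (b) gives $E_i(x,y)\subseteq C_i$ for both $i$. Then $E_0(x,y)$ and $E_1(x,y)$ are disjoint.

Given $(x,y)\in(P\times Q)\cup(Q\times P)$, use $Z$ to enumerate the two sets
$$E_0(x,y)\cap E_1(x,y)\qquad\text{and}\qquad E_0(y,x)\cap E_1(y,x).$$
Exactly one is nonempty. Return $0$ if an element appears in the first, and $1$ if an element appears in the second.

(3)⇒(1). As in [1], Nimue sends a bit by choosing $P$ then $Q$, or $Q$ then $P$. Arthur decodes it with the function in (3). By repeating this she can send any number in unary, so $\omega\preceq c_{P,Q}\oplus Z$. The reverse reduction was noted above. ∎

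**Corollary 3** ([1, Theorem 6.4]). *Let $A,B\subseteq\mathbb N$. If $B\preceq c_A$, then $A$ or $B$ is computable. Moreover, $c_A\preceq B$ never holds.*

*Proof.* Suppose $B\preceq c_A$ and $B$ is not computable. Theorem 2 with $Z=\varnothing$ gives a partial computable function equal to $0$ on $H_0^A\times H_1^A$ and to $1$ on $H_1^A\times H_0^A$. Its value at the pair $(x_n,y_n)$ from §3 is $A(n)$. So $A$ is computable.

With the oracle $B$, neither Nimue nor Merlin has any choice, so Arthur's output does not depend on the target. It cannot lie in both $H_0^A$ and $H_1^A$. Hence $c_A\not\preceq B$. ∎
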